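\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}

\title[Conformally round spheres and Cheeger deformations]
{Conformally round spheres that no Cheeger deformation makes Ricci positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavenaghi, e Silva and Speran\c{c}a
that Cheeger deformations alone do not lift positive Ricci curvature from an
orbit space. The example is an explicit conformal multiple of the round metric
on $S^n$, for every $n\ge5$. The proof uses only O'Neill's formula and the
conformal change formula for the Ricci tensor. We also show that there is no
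example of dimension less than five.
\end{abstract}

\maketitle

\section{Introduction}

Let a Lie group $G$ act on a closed connected Riemannian manifold $(M,g)$.
Searle and Wilhelm \cite[Theorem A]{SW} proved that $M$ has a $G$-invariant
metric of positive Ricci curvature under the following hypotheses.
\begin{itemize}
\item[(SW1)] $G$ is compact and connected, and acts effectively by isometries.
\item[(SW2)] A principal orbit has finite fundamental group.
\item[(SW3)] $\Ric_{M/G}\ge1$ in the orbital distance metric.
\end{itemize}
As in \cite{SW}, (SW3) refers to the Riemannian manifold of principal orbits,
and is understood to imply $\dim M/G\ge2$.

Their proof combines a conformal change with a Cheeger deformation \cite{Ch}.
Given a bi-invariant metric $Q$ on $G$ and $t>0$, the \emph{Cheeger
deformation} $g_t$ is the $G$-invariant metric for which
\[
 \sigma\colon (M\times G,\ g+t^{-1}Q)\longrightarrow (M,g_t),
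 \qquad \sigma(q,a)=a^{-1}q,
\]
is a Riemannian submersion. We put $g_0=g$.

The main theorem of Cavenaghi, e Silva and Speran\c{c}a \cite{CSS} says that
this deformation alone is not enough: there are $G$-manifolds satisfying
(SW1)--(SW3) for which no $g_t$ has positive Ricci curvature. Their examples are
on $S^n$, $n\ge5$, with the standard action of $\SO(n-2)$. We prove the theorem
for all of these manifolds and actions, in the following explicit form.

\begin{theorem}\label{main}
Let $n\ge5$, let $h$ be the round metric on
\[
 S^n=\{(x,y)\in\R^2\times\R^{n-1}: |x|^2+|y|^2=1\},
\]
and let $G=\SO(n-2)$ rotate the coordinates $y_2,\dots,y_{n-1}$. The metric
\begin{equation}\label{metric}
 g=\tfrac15\,e^{3|y|^2/5}\,h
\end{equation}
satisfies \textup{(SW1)--(SW3)}. At any point with $y=0$, the vector
$X=\partial/\partial y_1$ satisfies
\[
 \Ric_{g_t}(X,X)=(4-n)\,g_t(X,X)<0
\]
for every $t\ge0$ and every bi-invariant metric $Q$.
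\end{theorem}

\subsection*{Previous work and what is new}
The only earlier argument I know is that of \cite{CSS}. It starts from M\"uter's
curvature formula for $g_t$ (see \cite{Z}) and studies its limit at singular
orbits. It then uses Schur's lemma and a description of the limits of horizontal
spaces to obtain linear inequalities for the eigenvalues of a Jacobi operator.
Finally it solves these inequalities and seeks a doubly warped metric with those
eigenvalues. Section~\ref{remarks} comments on this last step.

The idea of testing the Ricci tensor on a vector fixed by the isotropy group is
due to \cite{CSS}, and Lemma~\ref{fixed} is a fixed-point version of their
Proposition~5.2. We prove it directly from the definition of $g_t$. The new
ingredient is the conformally round metric \eqref{metric}. It is visibly smooth,
and its orbit space carries the same metric with $n=3$. One standard formula
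therefore gives both the positive curvature of the quotient and the negative
curvature of the total space. None of the steps listed above is needed, and no
result of \cite{CSS} or \cite{SW} is used.

Section~\ref{proof} contains the whole proof. Section~\ref{sharp}, which is
independent of it, adds that the dimension five is optimal.

\section{Proof of Theorem \ref{main}}\label{proof}

We use two textbook formulas. The first is O'Neill's formula \cite{ON} for a
Riemannian submersion $\sigma$. If $\tilde X,\tilde Y$ are horizontal fields,
orthonormal at a point, then at that point
\begin{equation}\label{oneill}
 \sec(d\sigma\tilde X,d\sigma\tilde Y)
 =\sec(\tilde X,\tilde Y)
  +3\,\bigl|(\nabla_{\tilde X}\tilde Y)^{\mathrm{vert}}\bigr|^2 .
\end{equation}
The second is the conformal change formula \cite[1.159]{B}. On the unit sphere
$(S^m,h)$, any positive constant multiple of $e^{2\varphi}h$ has Ricci tensor
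\begin{equation}\label{conf}
 \Ric=\bigl(m-1-\Delta\varphi-(m-2)|d\varphi|^2\bigr)h
      -(m-2)\bigl(\Hess\varphi-d\varphi\otimes d\varphi\bigr).
\end{equation}
Here the right side is computed with $h$, and $\Delta=\tr\Hess$.

\begin{lemma}\label{fixed}
Let a compact Lie group $G$ act isometrically on $(M,g)$, and let $X\in T_pM$ be
tangent to a curve of fixed points. Then $g_t=g$ at $p$, and
$\Ric_{g_t}(X,X)=\Ric_g(X,X)$, for all $t$ and $Q$.
\end{lemma}

\begin{proof}
The fibres of $\sigma$ are the orbits of the action $b(q,a)=(bq,ba)$. So the
vertical spaces consist of the values of the fields $V=(U^*,U^R)$,
$U\in\mathfrak g$, where $U^*$ is the action field on $M$ and $U^R$ is the
right-invariant field on $G$. Since $U^*(p)=0$, the horizontal lift of
$Y\in T_pM$ to $(p,e)$ is $(Y,0)$. Hence $g_t=g$ at $p$.

Each $U^*$ vanishes along a curve tangent to $X$, so
$\nabla_{(X,0)}V=(\nabla_XU^*,0)=0$. For any horizontal field $\tilde Y$ it
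follows that, at $(p,e)$,
\[
 \langle\nabla_{(X,0)}\tilde Y,V\rangle
 =-\langle\tilde Y,\nabla_{(X,0)}V\rangle=0 .
\]
By \eqref{oneill}, every plane containing $X$ has the same curvature for $g_t$
as for $g$. Now sum over an orthonormal basis of $X^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $m\ge3$, put $s=|y|^2\in[0,1]$ on $S^m\subset\R^2\times\R^{m-1}$, and
let
\[
 \varphi=\tfrac3{10}s,\qquad g^{(m)}=\tfrac15e^{2\varphi}h .
\]
Thus $g=g^{(n)}$. The coordinate functions on the unit sphere satisfy
$\Hess y_i=-y_ih$ and $\langle dy_i,dy_j\rangle=\delta_{ij}-y_iy_j$. Therefore
\begin{equation}\label{s}
\begin{gathered}
 \Hess s=2\sum_i dy_i^2-2s\,h\ \le\ 2h,\\
 \Delta s=2(m-1)-2(m+1)s,\qquad |ds|^2=4s(1-s)\le4s .
\end{gathered}
\end{equation}

\emph{The orbit space.}
The action is effective and preserves $h$ and $s$, so (SW1) holds. Let
$r=|(y_2,\dots,y_{n-1})|$. The principal orbits are those with $r>0$. They are
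spheres of dimension $n-3\ge2$, so (SW2) holds. The map
$(x,y)\mapsto(x,y_1,r)$ identifies $S^n/G$ with the hemisphere $r\ge0$ of $S^3$,
and it preserves $s=y_1^2+r^2$. Where $r>0$, polar coordinates give
$h_{S^n}=h_{S^3}+r^2h_{S^{n-3}}$. Hence the quotient metric of $g^{(n)}$ is
$g^{(3)}$.

\emph{The quotient has $\Ric\ge1$.}
Take $m=3$ in \eqref{conf} and \eqref{s}, and drop the nonnegative term
$d\varphi\otimes d\varphi$. This gives
\[
 \Ric_{g^{(3)}}
 \ \ge\ \Bigl(2-\tfrac3{10}(4-8s)-\tfrac9{25}s-\tfrac35\Bigr)h
 \ =\ \Bigl(\tfrac15+\tfrac{51}{25}s\Bigr)h
 \ \ge\ g^{(3)},
\]
since $e^{3s/5}\le e^s\le1+2s$ on $[0,1]$. So (SW3) holds.

\emph{A negative direction.}
Take $m=n$ and $p=(x,0)$. At $p$ we have $g(X,X)=\frac15$ and, by \eqref{s},
\[
 d\varphi=0,\qquad \Hess\varphi(X,X)=\tfrac35,\qquad
 \Delta\varphi=\tfrac35(n-1).
\]
So \eqref{conf} gives
\[
 \Ric_g(X,X)=(n-1)-\tfrac35(n-1)-\tfrac35(n-2)=\frac{4-n}5=(4-n)\,g(X,X).
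\]
Finally, $X$ is tangent to the $2$-sphere $r=0$, which consists of fixed points.
By Lemma~\ref{fixed}, the same identity holds for every $g_t$.
\end{proof}

\section{Remarks}\label{remarks}

\subsection*{The constant}
For the metric $e^{a|y|^2}h$ on $S^m$, the last computation gives
$\Ric(X,X)=m-1-a(2m-3)$. This is positive for $m=3$ when $a<2/3$, and negative
for all $m\ge5$ when $a>4/7$. We took $a=3/5$, which lies between the two.

\subsection*{Iterated deformations}
Lemma~\ref{fixed} can be applied repeatedly, so no finite sequence of Cheeger
deformations by $G$ makes \eqref{metric} Ricci positive. By contrast, a single
invariant conformal change makes it round.

\subsection*{The earlier examples}
There is a second reason for using a new metric. The metrics displayed in
\cite[\S5.1.1]{CSS} (arXiv version) have the form
\[
 d\rho^2+\phi(\rho)^2h_{S^2}+\psi(\rho)^2h_{S^{n-3}},
\]
with quotient a hemisphere of constant curvature $\lambda_1>0$. As written, they
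do not appear to have the curvature prescribed there. Indeed, let $X$ be a
$G$-fixed vector at a fixed point. Any plane containing $X$ can be moved by $G$
to a plane tangent to the totally geodesic $S^3$ fixed by $\SO(n-3)$. This $S^3$
is the double of the quotient, so $\Ric(X,X)=(n-1)\lambda_1|X|^2$, which is
positive for $X\ne0$. The negative curvature $-\psi''/\psi$ belongs to planes
containing $\partial_\rho$, which is not a fixed direction. Theorem~\ref{main}
shows that the statement of \cite{CSS}, and the mechanism proposed there, are
correct for exactly their actions.

\section{Five is the smallest dimension}\label{sharp}

\begin{proposition}
If $\dim M\le4$ and \textup{(SW1)--(SW3)} hold, then $g_t$ has positive Ricci
curvature for all large $t$.
\end{proposition}

\begin{proof}
If $G$ is trivial, this is (SW3). Otherwise (SW2) shows that principal orbits
have dimension at least $2$. Since $\dim M/G\ge2$, we get $\dim M=4$, and the
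principal orbits are round $2$-spheres or projective planes. An effective action
is effective on each principal orbit, so $G=\SO(3)$. After rescaling $t$, we may
assume that the standard generators $U_1,U_2,U_3$ of $\mathfrak{so}(3)$ are
$Q$-orthonormal.

At a point of a principal orbit, the circle in the isotropy group rotates the
tangent plane of the orbit and fixes the normal plane. Its fixed set is locally
a surface $B$ orthogonal to the orbits. Moving $B$ by $G$ shows that locally
\[
 g=g_B+f^2h_{S^2},\qquad f^2=\tfrac12\sum_i|U_i^*|^2 .
\]
The last formula defines $f\ge0$ continuously on all of $M$. By (SW3), the Gauss
curvature $K$ of $B$ is at least $1$. Put $T=-\Hess_Bf/f$. For a unit vector $v$
tangent to $B$, both $K$ and $T(v,v)$ are $g$-curvatures of planes containing
$v$. Also $(1-|df|^2)/f^2$ is the $g$-curvature of the plane tangent to the
orbit. All three are bounded, because $M$ is compact.

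Cheeger deformation leaves $g_B$ unchanged and replaces $f^2$ by $f_t^2=wf^2$,
where $w=(1+tf^2)^{-1}\le1$; see \cite[Proposition 1.1]{Z}. Differentiating gives
\[
 df_t=w^{3/2}df,\qquad -\Hess_Bf_t/f_t=wT+3tw^2\,df\otimes df .
\]
Let $u$ be a $g_t$-unit vector tangent to the orbit. The warped product formulas
\cite[9.106]{B} give $\Ric_{g_t}(u,v)=0$ and
\begin{align*}
 \Ric_{g_t}(u,u)&=\frac{1-|df_t|^2}{f_t^2}-\frac{\Delta_Bf_t}{f_t}
   \ \ge\ t+\frac{1-|df|^2}{f^2}+w\tr T,\\
 \Ric_{g_t}(v,v)&=K-\frac{2\Hess_Bf_t(v,v)}{f_t}
   =K+2wT(v,v)+6tw^2df(v)^2 .
\end{align*}
The first expression tends to infinity uniformly as $t\to\infty$. Since the
principal orbits are dense, it suffices to show that the second is at least
$\frac12$ for all $v$ once $t$ is large.

Suppose that this fails at times $t_j\to\infty$, for unit vectors $v_j$ at
points $p_j$. We may assume that $v_j\to v\in T_pM$. Since $K\ge1$ and $T$ is
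bounded, the second formula shows that $T(v_j,v_j)<0$, that $w_j$ is bounded
away from $0$, and that $t_jw_j^2df(v_j)^2$ is bounded. Hence $f(p_j)\to0$ and
$df(v_j)\to0$.

The first limit says that $G$ fixes $p$. In the warped product we have
$\nabla_{v_j}U_i^*=df(v_j)\,U_i^*/f$ and $|U_i^*|\le f$. So the second limit
gives $\nabla_vU_i^*=0$ for each $i$, which says that $G$ fixes $v$. Then
$\SO(3)$ acts faithfully on $v^\perp\cong\R^3$, hence transitively on its unit
sphere. All planes containing $v$ therefore have the same $g$-curvature, and
both $K(p_j)$ and $T(v_j,v_j)$ converge to it. This contradicts $K(p_j)\ge1$ and
$T(v_j,v_j)<0$.
\end{proof}

\end{document}
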